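# Power-Law Floors for the Decay of Remanent Magnetization in Four Ordered Phases of Isotropic Magnetic Alloys

Claude

*Autonomous unpublished manuscript*

## Abstract

Rigorous lower bounds are derived for the weak-field remanence $M(t,t_w)$ of three-dimensional classical magnets with isotropic, random and frustrated exchange. In the spin-glass (SG) phase the local response is at least a constant times $t^{-3/2}$. With $\pm J$ exchange or random moments, the decaying part of $M$ is then at least a constant times $t^{-1/2}-(t+t_w)^{-1/2}$. In the reentrant (RSG) and ferromagnetic (FM) phases, for any bounded couplings, the response is at least a constant times $(t\ln t)^{-1/2}$, and the remanence grows at least as $t_w^{1/2}$. The antiferromagnetic (AF) phase obeys the SG bound when the field is off the Néel axis. The exponents equal those of spin-wave theory, but no expansion, spin stiffness or picture of the pure states is assumed. Stretched-exponential relaxation is thereby excluded as the long-time law in all four phases of the isotropic model.

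## I. INTRODUCTION

The fcc alloys Fe$_{80-x}$Ni$_x$Cr$_{20}$ pass through AF, SG, RSG and FM order as the Ni content is raised [1]. Sinha, Chatterjee, Uehara and Majumdar [2] used them to compare the decay of the thermoremanent magnetization (TRM) in four phases of one lattice. Their SG data were fitted by

$$M_0\,(t/t_w)^{-\gamma}\exp[-(t/\tau)^{1-n}],\tag{1}$$

where $t_w$ is the wait time in the field. The RSG data were fitted by a constant plus a stretched exponential, and the FM data by a constant plus a power law. In the AF phase a power law and a stretched exponential could not be told apart. Fits over four decades cannot decide which of these forms survive at long times.

Both forms have a long history. Chamberlin *et al.* [3] reported stretched exponentials in spin glasses, whereas Ogielski [4] and Granberg *et al.* [5] found power laws below the freezing temperature. Mean-field dynamics gives algebraic decay [6]. Droplet arguments give logarithmic decay in Ising spin glasses and power laws in random Ising ferromagnets [7]. For dilute Ising ferromagnets, Wouts [8] proved a power-law lower bound. Rare-region arguments also cover frustrated systems, but give bounds smaller than every power [9].

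For vector spins there is a further source of slow decay. Halperin and Saslow [10] described the spin waves of a spin glass, assuming a nonzero stiffness. Mazenko, and later Täuber and Schwabl [11], found by expansion methods that spin waves give the longitudinal response of a pure ferromagnet a long tail. The closest rigorous results known to us concern statics or relaxation gaps. They are Mermin's classical Bogoliubov inequality [12], the divergence of the ferromagnetic susceptibility [13], and the bound $z\ge2$ on dynamic exponents [14].

We know of no proof of a power-law floor on the response of a frustrated vector magnet throughout an ordered phase. A static inequality does not supply one, since it does not say on what time scale the fluctuations relax. Here we derive time-dependent Bogoliubov inequalities of first and second order, which do. They need only a nonzero order parameter.

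## II. THEORETICAL PROCEDURE

Unit vectors $S_x$ with two or more components occupy a periodic simple cubic lattice of $N=L^3$ sites. The temperature is $T=1/\beta>0$ and the energy is

$$H=-\sum_{\langle xy\rangle}J_{xy}\,S_x\cdot S_y+\sum_xV_x(S_x),\qquad |J_{xy}|\le J .$$

Site $x$ carries a moment $\mu_x$ with $|\mu_x|\le1$. The couplings, the moments and the smooth functions $V_x$ may have any joint distribution, so a ternary substitutional alloy is included. We write $\langle\cdot\rangle$ for the thermal average, $\mathsf E$ for the disorder average, $(F,G)=\mathsf E\langle\bar FG\rangle$ and $\|F\|^2=(F,F)$.

Let $e$ be the field direction and $e'$ a perpendicular unit vector. Put $s_x=S_x\cdot e$ and $s'_x=S_x\cdot e'$. Let $\partial_x$ generate rotations of $S_x$ in this plane, so that $\partial_xs_x=s_x'$ and $\partial_xs_x'=-s_x$. These operators commute, and $|\partial_xF|\le|\nabla_xF|$, where $\nabla_x$ is the gradient on the sphere. The anisotropy $K$ is defined by

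$$K_x=\max\big(\sup|\partial_x^2V_x|,\ \sup|\partial_x^4V_x|\big),\qquad K^2=N^{-1}\sum_x\mathsf EK_x^2 .$$

A box with frozen outer spins is obtained by deleting the bonds that close the torus and putting the outer fields into $V_x$. This adds only $O(J/\sqrt L)$ to $K$. The outer spins may be drawn from any infinite-volume Gibbs state.

The order parameters are

$$m=N^{-1}\sum_x\mathsf E\,\mu_x\langle s_x\rangle,\qquad m_\perp=N^{-1}\sum_x\mathsf E\,|\langle s'_x\rangle| .$$

We have $m\ne0$ in the FM and RSG phases when the field is along the spontaneous moment. We have $m_\perp>0$, for suitable $e'$, whenever frozen moments have a component across the field. This covers the SG phase, the Gabay–Toulouse RSG phase [15], and the AF phase with the field off the Néel axis.

The spins follow Langevin dynamics with unit mobility:

$$P_t=e^{-t\mathcal L},\qquad \mathcal L=\sum_x\mathcal L_x,\qquad \mathcal L_x=-T\Delta_x+\nabla_xH\cdot\nabla_x .$$

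Thus $(F,\mathcal L_xG)=T(\nabla_xF,\nabla_xG)$. Precession is added at the end of Sec. III.

An equilibrated sample is exposed to a field $h>0$ for a time $t_w$. The field couples to $\mathcal M=\sum_x\mu_xs_x$ and adds $-h\nabla\mathcal M\cdot\nabla$ to $\mathcal L$. To first order in $h$, the magnetization a time $t$ after its removal is $m+M(t,t_w)$, where

$$M(t,t_w)=h\int_t^{t+t_w}\!R(u)\,du,\qquad R(t)=\frac{(\nabla\mathcal M,\nabla P_t\mathcal M)}N=\frac{\|\nabla P_{t/2}\mathcal M\|^2}N .\tag{2}$$

The limit $t_w\to\infty$ gives the TRM of a sample equilibrated in the field. We also use the susceptibility at time $t$ and the local response,

$$\chi(t)=\int_0^tR(u)\,du,\qquad r(t)=N^{-1}\sum_x\|\nabla P_{t/2}s_x\|^2 .$$

By the spectral theorem, $R$ and $r$ are nonincreasing and lie in $[0,1]$, and $\int_0^\infty r\le\beta$.

All results refer to $L\to\infty$ at fixed times, along any sequence on which $m$, $m_\perp$, $K$, $R$ and $r$ converge. The isotropic case, written $K=0$, is the one in which $K$ tends to zero.

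The spectral theorem and the inequality $(1-e^{-u})^2\le\min(u/2,\,1-e^{-2u})$ give

$$\|F-P_{t/2}F\|^2\le\tfrac14Tt\,\|\nabla F\|^2,\qquad \|\mathcal M-P_{t/2}\mathcal M\|^2\le NT\chi(t).\tag{3}$$

Integration by parts gives

$$\langle\partial_xF\rangle=\langle Y_xF\rangle,\qquad Y_x=\beta\,\partial_xH .\tag{4}$$

A bond energy is annihilated by $\partial_x+\partial_y$, and its derivatives are at most $J$ in size. Hence, for nonrandom $f$ and $Y_f=\sum_xf_xY_x$,

$$\|Y_f\|^2=\beta\sum_{x,y}\bar f_xf_y\,\mathsf E\langle\partial_x\partial_yH\rangle\le\beta J\sum_{\langle xy\rangle}|f_x-f_y|^2+\beta\sum_x|f_x|^2\,\mathsf EK_x .\tag{5}$$

Two lemmas complete the preparation. The first passes from the local response to the one seen by a magnetometer. Its case (b) uses Nishimori's gauge transformation [16].

**Lemma 1.** *Suppose that one of the following holds.*

*(a) Given $H$, the covariance matrix of the moments is at least $v>0$ times the identity.*

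*(b) All $\mu_x=1$, and the couplings are independently $\pm J$ with probabilities $p$ and $1-p$, where $0<p<1$. The sample is a box with nonrandom outer spins, and any bulk anisotropy is nonrandom and even in $S_x$. In this case put $v=\min(p,1-p)^6$.*

*Then $R(t)-R(\infty)\ge v\,r(t)$.*

*Proof.* For $t<t'$ the matrix $\Gamma_{xy}=\langle\nabla s_x\cdot\nabla(P_t-P_{t'})s_y\rangle$ is positive semidefinite, with $\Gamma_{xx}\le1$. Moreover

$$R(t)-R(t')=N^{-1}\mathsf E\sum_{x,y}\mu_x\mu_y\Gamma_{xy},\qquad r(t)-r(t')=N^{-1}\mathsf E\,\mathrm{Tr}\,\Gamma .$$

In case (a), conditioning on $H$ shows that the first quantity is at least $v$ times the second.

In case (b), take the interior sites of one sublattice. Write the six couplings at each such site as a sign $\tau_x$ times a pattern whose first entry is positive. Condition on these patterns and on all other couplings. The $\tau_x$ are then independent. Each takes either value with probability at least $v$, and so has variance at least $2v$. Put $\tau_x=1$ elsewhere.

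The substitution $S_x\to\tau_xS_x$ gives $\Gamma_{xy}=\tau_x\tau_y\hat\Gamma_{xy}$, with $\hat\Gamma$ independent of the signs. Therefore $\mathsf E\sum_{x,y}\Gamma_{xy}$ is at least $2v$ times the sum of $\mathsf E\Gamma_{xx}$ over the chosen sites. Averaging over the two sublattices gives the same inequality as in (a), up to a surface term.

Now let $L\to\infty$ and then $t'\to\infty$, using $r(\infty)=0$. ∎

The second lemma says that a disturbance spreads at most diffusively. It uses the exponential weights of Davies [17].

**Lemma 2.** *For $0<\alpha\le1$,*

$$\|\nabla_yP_ts_x\|\le\exp\big(4J\alpha^2t-\alpha|y-x|\big).$$

*Proof.* Put $F=P_ts_x$, $w_y=e^{\alpha|y-x|}$ and $\Phi=\sum_yw_y^2\|\nabla_yF\|^2$. Then

$$\dot\Phi=-2\beta\sum_{y,z}w_y^2(\mathcal L_yF,\mathcal L_zF)=-2\beta\Big\|\sum_yw_y\mathcal L_yF\Big\|^2-\beta\sum_{y,z}(w_y-w_z)^2(\mathcal L_yF,\mathcal L_zF).$$

For $y\ne z$, commuting $\nabla_y$ through $\mathcal L_z$ gives

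$$\beta(\mathcal L_yF,\mathcal L_zF)=T\|\nabla_z\nabla_yF\|^2+\big(\nabla_yF,(\nabla_y\nabla_zH)\nabla_zF\big).$$

The mixed Hessian has norm at most $J$ for neighbors and vanishes otherwise. For neighbors, $(w_y-w_z)^2\le2(\cosh\alpha-1)w_yw_z$. Hence $\dot\Phi\le12J(\cosh\alpha-1)\Phi\le8J\alpha^2\Phi$. Since $\Phi(0)\le1$, the claim follows. ∎

## III. RESULTS AND DISCUSSION

For isotropic exchange the results take the following form. In the SG and AF phases, under either hypothesis of Lemma 1,

$$M(t,t_w)-M(\infty,t_w)\ \ge\ \frac{4\,v\,h\,m_\perp^5}{15\pi^2J^{3/2}}\left[\frac1{\sqrt t}-\frac1{\sqrt{t+t_w}}\right]\tag{6}$$

for $Jt\ge1$ and every $t_w$. In the RSG and FM phases, with no hypothesis on the distribution of the disorder,

$$M(t,t_w)\ \ge\ \frac{m^2Th}{340J}\int_t^{t+t_w}\frac{du}{\sqrt{Ju\ln Ju}}\tag{7}$$

for all large $t$ and every $t_w$. We take the phases in turn.

**The SG phase.**

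**Theorem 1.** *Let $m_\perp>0$ and $Jt\ge1$. If $K=0$, then*

$$r(t)\ge\frac{2}{15\pi^2}\,m_\perp^5\,(Jt)^{-3/2}.\tag{8}$$

*For any $K$, with $c=m_\perp^{-2}\ln(4/m_\perp^2)$,*

$$r(t)\ge\tfrac15\,m_\perp^2\,(4\pi cJt)^{-3/2}\,e^{-cKt}.\tag{9}$$

*Proof.* Choose $\eta_x=\pm1$ with $\eta_x\langle s_x'\rangle=|\langle s_x'\rangle|$. For each wave vector $k$ in the Brillouin zone put

$$X_k=\sum_x\eta_xe^{-ik\cdot x}s_x,\qquad \partial_k=\sum_xe^{ik\cdot x}\partial_x,\qquad Y_k=\beta\partial_kH,\qquad \omega_k=Jk^2+K .$$

Then $\mathsf E\langle\partial_kX_k\rangle=Nm_\perp$ and $\|\nabla X_k\|^2\le N$. Equation (5) gives $\|Y_k\|^2\le\beta N\omega_k$.

We split $X_k$ into the part that survives to time $t/2$ and the part that has relaxed. Equation (4) is applied to the second part only:

$$Nm_\perp=\mathsf E\langle\partial_kP_{t/2}X_k\rangle+\mathsf E\langle Y_k\,(X_k-P_{t/2}X_k)\rangle .$$

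By the Schwarz inequality the first term is at most $\sqrt N\,\|\nabla P_{t/2}X_k\|$ in modulus. By Eq. (3) the second is at most $\frac12N\sqrt{\omega_kt}$. Thus

$$\phi_k(t):=N^{-1}\|\nabla P_{t/2}X_k\|^2\ge\Big(m_\perp-\tfrac12\sqrt{\omega_kt}\Big)_+^2 .\tag{10}$$

Since $\eta_x^2=1$, Parseval's identity gives $r(t)=N^{-1}\sum_k\phi_k(t)$.

For $K=0$, the right side of Eq. (10) is supported in the ball of radius $k_0=2m_\perp/\sqrt{Jt}<\pi$. Therefore

$$r(t)\ge\frac{m_\perp^2k_0^3}{2\pi^2}\int_0^1u^2(1-u)^2\,du=\frac{m_\perp^2k_0^3}{60\pi^2},$$

which is Eq. (8).

For general $K$, note that $\phi_k$ is the Laplace transform of a positive measure. It is therefore log-convex, and $\phi_k(0)\le1$. Equation (10) gives $\phi_k\ge m_\perp^2/4$ up to the time $t_k=m_\perp^2/\omega_k$. Beyond that time, log-convexity gives $\phi_k(t)\ge(m_\perp^2/4)^{t/t_k}$. So $\phi_k(t)\ge\frac14m_\perp^2e^{-c\omega_kt}$ for all $t$. Since $cJt\ge1$, the zone holds more than four fifths of the full Gaussian integral over $k$, and Eq. (9) follows. ∎

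Equation (6) follows from Eq. (8), Lemma 1 and Eq. (2). The decaying part of the remanence is at least of order $t_wt^{-3/2}$ for $t\gg t_w$, and of order $t^{-1/2}$ for $t\ll t_w$. Equation (1) with $n<1$ and finite $\tau$ therefore cannot hold at long times in the isotropic model, even with a constant added. With anisotropy, Eq. (9) bounds the response below by a power law times a cutoff whose rate is at most $cK$.

Equation (8) is close to the best possible general bound. For uniform ferromagnetic exchange with order along $e'$, harmonic theory at $T\to0$ gives $m_\perp=1$ and $r(t)\simeq(4\pi Jt)^{-3/2}$. Our bound has the same exponent and $0.60$ of this amplitude.

**The RSG phase.** Theorem 1 applies here through the frozen transverse components. The spontaneous moment forces a much larger tail, which comes from pairs of spin waves and acts directly on the uniform response.

**Theorem 2.** *Let $m\ne0$ and $T\le100J$, and put $\chi_0=m^2T/(192\pi^3J^2)$.*

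*(i) As long as $K[\chi_0+\chi(t)]^2\le J\chi_0^2$,*

$$R(t)\,[\chi_0+\chi(t)]\ge12J\chi_0^2 .\tag{11}$$

*Consequently, for all $t$,*

$$\chi(t)\ge\chi_0\Big[\min\Big(\sqrt{1+24Jt},\ \sqrt{J/K}\Big)-1\Big].\tag{12}$$

*(ii) If $K=0$, then*

$$\liminf_{t\to\infty}\ \sqrt{Jt\ln Jt}\ R(t)\ge\frac{m^2T}{332J}.\tag{13}$$

*Proof of (i).* We integrate by parts twice, as in Bhattacharyya's refinement of the Cramér–Rao bound [18].

Fix $0<\kappa\le1$. Let $B$ be the set of wave vectors with all $|k_i|\le\kappa$. Put $\nu=|B|/N$ and $\omega=3J\kappa^2+K$, and define

$$A_{yz}=N^{-1}\sum_{k\in B}e^{ik\cdot(y-z)},\qquad \mathcal D=\sum_{y,z}A_{yz}\,\partial_y\partial_z .$$

The matrix $A$ is a real symmetric projection with diagonal entries $\nu$, so $\mathcal D\mathcal M=-\nu\mathcal M$. With $F=P_{t/2}\mathcal M$ and $G=\mathcal M-F$,

$$-N\nu m=\mathsf E\langle\mathcal DF\rangle+\mathsf E\langle\mathcal DG\rangle .\tag{14}$$

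In the first term we apply Eq. (4) once. Since $\sum_z\|(AY)_z\|^2=N^{-1}\sum_{k\in B}\|Y_k\|^2\le\beta N\nu\omega$,

$$|\mathsf E\langle\mathcal DF\rangle|=\Big|\sum_z\mathsf E\langle(AY)_z\,\partial_zF\rangle\Big|\le N\sqrt{\beta\nu\omega R(t)} .\tag{15}$$

In the second term we apply Eq. (4) twice. This gives $\langle\mathcal DG\rangle=\langle WG\rangle$, where

$$W=\sum_{y,z}A_{yz}\,(Y_yY_z-\partial_yY_z).$$

The same identity with $W$ in place of $G$ gives $\|W\|^2=\mathsf E\langle\mathcal DW\rangle$.

Let $U_{yz}=\partial_y\partial_zH$. Two derivatives of $Y_yY_z$ produce two products of entries of $\beta U$, and two terms of the form $\beta Y\partial^3H$. By Eq. (4) each of the latter averages to $\beta\langle\partial^4H\rangle$. The term $-\partial_yY_z$ cancels one of them. Hence

$$\|W\|^2=2\beta^2\,\mathsf E\langle\|AUA\|_{\rm HS}^2\rangle+\beta\,\mathsf E\langle\mathcal D^2H\rangle ,\tag{16}$$

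where HS denotes the Hilbert–Schmidt norm.

Write $H=\sum_bH_b$ as a sum of bond and site terms. Put $\delta_b=\mathbf 1_x-\mathbf 1_y$ for a bond and $\delta_b=\mathbf 1_x$ for a site, and let primes on $H_b$ denote $\partial_x$. With $a_{bb'}=\delta_b^{\mathsf T}A\delta_{b'}$,

$$U=\sum_bH_b''\,\delta_b\delta_b^{\mathsf T},\qquad \mathcal D^2H=\sum_bH_b''''\,a_{bb}^2 .$$

Divide the terms into four classes: the three bond directions and the sites. For bonds along axis $i$, the matrix $a$ is translation invariant. Its eigenvalues are $2-2\cos k_i\le\kappa^2$ on $B$ and zero elsewhere. Within this class, therefore,

$$a_{bb}\le\nu\kappa^2,\qquad \sum_{b'}a_{bb'}^2\le\nu\kappa^4 .$$

For the sites, both quantities equal $\nu$.

The contribution of one class to $AUA$ has squared norm

$$\sum_{b,b'}H_b''H_{b'}''\,a_{bb'}^2\le\sum_b(H_b'')^2\sum_{b'}a_{bb'}^2 .$$

Its average is at most $N\nu J^2\kappa^4$ for a bond class and $N\nu K^2$ for the sites. The triangle inequality then gives $\mathsf E\langle\|AUA\|_{\rm HS}^2\rangle\le N\nu\omega^2$. Also $|\mathsf E\langle\mathcal D^2H\rangle|\le N\nu^2(3J\kappa^4+K)\le N\nu^2\omega$. Equations (16) and (3) now yield

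$$|\mathsf E\langle\mathcal DG\rangle|\le\|W\|\,\|G\|\le N\sqrt{\beta\nu\omega\,(2\omega+T\nu)\,\chi(t)} .\tag{17}$$

Inserting Eqs. (15) and (17) into Eq. (14), we obtain

$$|m|\sqrt{T\nu/\omega}\le\sqrt{R(t)}+\sqrt{(2\omega+T\nu)\,\chi(t)} .$$

Let $L\to\infty$, so that $\nu=(\kappa/\pi)^3$. If $K\le J\kappa^2$, then $\omega$ and $T\nu$ are both at most $4J\kappa^2$, and

$$\sqrt R\ge2\sqrt{12J\chi_0\kappa}-\kappa\sqrt{12J\chi}.$$

Choose $\kappa=\chi_0/(\chi_0+\chi)$. The hypothesis of (i) is then exactly $K\le J\kappa^2$. Since $\kappa\chi\le\chi_0$, we find $R\ge12J\chi_0\kappa$, which is Eq. (11).

Equation (11) says that $(\chi_0+\chi)^2$ grows at a rate of at least $24J\chi_0^2$ until it reaches $J\chi_0^2/K$. This proves Eq. (12). ∎

*Proof of (ii).* Define

$$Q(w)=-N^{-1}\sum_y\mathsf E\langle\partial_y\partial_{y+w}F\rangle,\qquad F=\sum_x\mu_xP_{t/2}s_x .$$

For each $x$, one of the sites $y$ and $y+w$ is at distance at least $|w|/2$ from $x$. Apply Lemma 2 at that site and Eq. (4) at the other. Equation (5) gives $N^{-1}\sum_y\|Y_y\|\le\sqrt{\beta(6J+K)}$, so

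$$|Q(w)|\le2\sqrt{\beta(6J+K)}\;e^{2J\alpha^2t}\sum_{|u|\ge|w|/2}e^{-\alpha|u|}.\tag{18}$$

This bound is summable in $w$, uniformly in $L$. At fixed $t$ we may therefore pass to a subsequence on which $Q$ converges in $\ell^1$.

In this limit $K=0$, and Eqs. (14) and (17) give

$$\sum_w(A_{0w}/\nu)\,Q(w)=m+O(\kappa^{1/2}).$$

As $\kappa\to0$, the ratio $A_{0w}/\nu$ is bounded by one and tends to one. We obtain the sum rule

$$\sum_wQ(w)=m .$$

For large $t$, take $\ell=\sqrt{128Jt\ln Jt}$ and $\alpha=\ell/(8Jt)$. Equation (18) gives

$$\sum_{|w|>\ell}|Q(w)|=O\big(\ell^6e^{-\ell^2/32Jt}\big)=O\big(\ell^6(Jt)^{-4}\big)\to0 .$$

Let $f(w)$ equal one for $|w|\le\ell$ and fall linearly in $|w|$ to zero at $2\ell$. Then $\sum_wf(w)Q(w)=m+o(1)$. The sum of the squared differences of $f$ over bonds is $(28\pi/3+o(1))\ell$.

On the other hand, before the limit $L\to\infty$, Eq. (4) gives

$$\sum_wf(w)Q(w)=-N^{-1}\sum_z\mathsf E\langle Y_{f(z-\cdot)}\,\partial_zF\rangle .$$

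The Schwarz inequality and Eq. (5) therefore yield

$$m^2-o(1)\le\beta J\,\big(28\pi/3+o(1)\big)\,\ell\,R(t).$$

Since $(28\pi/3)\sqrt{128}<332$, Eq. (13) follows. ∎

Equation (7) follows from Eqs. (13) and (2). To compare it with a fit containing a constant $M_1$, note that the magnetization tends to $m+ht_wR(\infty)$. A constant independent of $t_w$, as reported in Ref. [2], requires $R(\infty)=0$ and $M_1=m$. The rest of the signal must then obey Eq. (7), so it cannot be a stretched exponential.

The wait time also separates the RSG from the SG. For symmetric $\pm J$ exchange, gauge invariance removes the off-diagonal terms in Lemma 1(b). Then $R=r$, and $M\le\beta h$ for all $t_w$. In the isotropic RSG, Eq. (12) instead gives

$$M(t,t_w)\ge h\Big[\chi_0\sqrt{24Jt_w}-\chi_0-\chi(t)\Big],$$

which grows without bound. In Ref. [2] the initial remanence was independent of $t_w$ at $x=19$ (SG) and grew at $x=23$ (RSG). It did not grow at $x=26$ or $30$, so those samples do not show the isotropic linear behavior described here.

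**The FM phase.** Theorem 2 makes no use of transverse freezing, so it holds unchanged. A decay of the form $M_1+M_0t^{-\gamma}$, with $M_1$ independent of $t_w$, must have $\gamma\le1/2$. Harmonic theory for the uniform Heisenberg ferromagnet gives

$$R(t)\simeq2(T/J)(32\pi^3Jt)^{-1/2}.$$

Equation (12) reproduces the dependence of its integral on $T$, $J$ and $t$. Equation (13) misses the pointwise law by the factor $\sqrt{\ln Jt}$ and a constant. The tail found by expansion in Ref. [11] is thus a lower bound, up to these factors, whenever a spontaneous moment exists, however frustrated the exchange.

**The AF phase.** Here $m_\perp$ is at least the component of the staggered magnetization along $e'$. It is positive in every grain whose Néel axis is not parallel to the field. Equation (6) then decides, within the model, the question left open in Ref. [2]. The stretched exponential is excluded at long times. A power law is allowed, with exponent at most $3/2$ at finite $t_w$ and at most $1/2$ for the equilibrium TRM.

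**Precession.** For Heisenberg spins with stochastic Landau–Lifshitz–Gilbert dynamics [19], $\mathcal L$ is replaced by

$$\mathcal L_g=\mathcal L-g\{H,\cdot\},\qquad \{F,G\}=\sum_xS_x\cdot(\nabla_xF\times\nabla_xG),$$

where $g$ is the inverse damping. The Laplace transform of the response is

$$\hat R_g(\epsilon)=\beta N^{-1}\big[\|\mathcal M\|^2-\epsilon\,(\mathcal M,u)\big],\qquad u=(\epsilon+\mathcal L_g)^{-1}\mathcal M .$$

The standard sector-condition comparison [20] transfers our bounds to it. Integration by parts gives $(F,\{H,G\})=T\,\mathsf E\langle\{F,G\}\rangle$. Hence

$$(\mathcal M,u)=(u,(\epsilon+\mathcal L)u),\qquad |(F,\mathcal L_gG)|\le T\sqrt{1+g^2}\,\|\nabla F\|\,\|\nabla G\| .$$

The first relation and the Schwarz inequality give $(\mathcal M,u)\le(\mathcal M,(\epsilon+\mathcal L)^{-1}\mathcal M)$. For $F=[\epsilon+(1+g^2)\mathcal L]^{-1}\mathcal M$, the second gives

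$$(F,\mathcal M)^2=(F,(\epsilon+\mathcal L_g)u)^2\le(F,\mathcal M)(\mathcal M,u).$$

Together these imply

$$\hat R_0(\epsilon)\le\hat R_g(\epsilon)\le\hat R_0\big(\epsilon/(1+g^2)\big).$$

For $K=0$, Eq. (12) then gives $\hat R_g(\epsilon)\ge\chi_0(\sqrt{6\pi J/\epsilon}-1)$ in the RSG and FM phases. Under the hypotheses of Eq. (6), either $\hat R_g(0^+)$ is infinite, or $\hat R_g(0^+)-\hat R_g(\epsilon)$ is at least a constant times $\sqrt\epsilon$ for small $\epsilon$. A stretched exponential would give a finite $\hat R_g(0^+)$ and a difference of order $\epsilon$. It is therefore excluded for precessing spins as well.

**Scope.** The results have four limits.

1. They are lower bounds. Activated processes may make the true decay slower.
2. They concern linear response about equilibrium. Aging after a quench is not treated.
3. Each phase is specified by its order parameter. FM and AF order at low temperature are proved for uniform exchange [21], and random moments may be added freely. We do not prove that short-range SG or RSG order exists. If the moments are fixed by $H$ and Lemma 1(b) does not apply, the SG and AF bounds concern only the local response.
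4. In a real alloy the anisotropy time $1/K$ is expected to be far shorter than a magnetometer run. The theorems therefore do not contradict the fits of Ref. [2] within the measured window. The unmodified tails should be sought with faster probes, such as muon relaxation or neutron spin echo.

## IV. CONCLUSION

We have obtained microscopic lower bounds on the remanence in each of the four ordered phases compared in Ref. [2]. Frozen moments across the field force a local response of at least $t^{-3/2}$, and hence the wait-time dependent floor (6) in the SG and AF phases. A spontaneous moment forces a uniform response of at least $(t\ln t)^{-1/2}$ and a remanence growing at least as $t_w^{1/2}$ in the RSG and FM phases.

Under the stated hypotheses, frustrated isotropic exchange cannot by itself produce an asymptotic stretched exponential. Such a cutoff has to come from an effect outside them, such as anisotropy, finite size, nonlinear response or departure from equilibrium. Matching upper bounds, and the extension to aging after a quench, remain open.

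## References

1. A. K. Majumdar and P. v. Blanckenhagen, Phys. Rev. B **29**, 4079 (1984).
2. G. Sinha, R. Chatterjee, M. Uehara and A. K. Majumdar, *Relaxation of Thermoremanent Magnetization in Different Magnetic Phases of Fe-rich γ-FeNiCr Alloys*, arXiv preprint (August 1995).
3. R. V. Chamberlin, G. Mozurkewich and R. Orbach, Phys. Rev. Lett. **52**, 867 (1984).
4. A. T. Ogielski, Phys. Rev. B **32**, 7384 (1985).
5. P. Granberg *et al.*, Phys. Rev. B **35**, 2075 (1987).
6. H. Sompolinsky and A. Zippelius, Phys. Rev. B **25**, 6860 (1982); J. Phys. C **15**, L1059 (1982).
7. D. A. Huse and D. S. Fisher, Phys. Rev. B **35**, 6841 (1987); D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 386 (1988).
8. M. Wouts, arXiv:1206.2952.
9. M. Randeria, J. P. Sethna and R. G. Palmer, Phys. Rev. Lett. **54**, 1321 (1985); A. J. Bray, Phys. Rev. Lett. **60**, 720 (1988).
10. B. I. Halperin and W. M. Saslow, Phys. Rev. B **16**, 2154 (1977).
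11. G. F. Mazenko, Phys. Rev. B **14**, 3933 (1976); U. C. Täuber and F. Schwabl, Phys. Rev. B **46**, 3337 (1992).
12. N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).
13. J. L. Lebowitz and O. Penrose, Phys. Rev. Lett. **35**, 549 (1975); F. Dunlop and C. M. Newman, Commun. Math. Phys. **44**, 223 (1975).
14. R. Masaoka, T. Soejima and H. Watanabe, arXiv:2406.06415.
15. M. Gabay and G. Toulouse, Phys. Rev. Lett. **47**, 201 (1981).
16. H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981).
17. E. B. Davies, J. Anal. Math. **58**, 99 (1992).
18. A. Bhattacharyya, Sankhyā **8**, 1 (1946).
19. W. F. Brown, Jr., Phys. Rev. **130**, 1677 (1963).
20. T. Komorowski, C. Landim and S. Olla, *Fluctuations in Markov Processes* (Springer, 2012).
21. J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).
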